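# Skew and symmetric operators from a Banach space into its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we construct a Banach space on which every continuous linear monotone operator is of Gossez type (D), although not every operator from the space into its dual is weakly compact. We obtain it from a complete description of the ways in which the bilinear forms on a quasi-reflexive space can fail to be Arens regular. We also prove that neither this monotonicity property nor symmetric regularity is determined by the dual space.

## 0 Introduction

In this paper, we settle two problems about bounded linear operators from a real Banach space $X$ into $X^*$. The space $X$ has *property (w)*, or is *regular*, if all such operators are weakly compact [10]. Every operator is the sum of a symmetric one and a skew one, so property (w) has two halves. The symmetric half, called *symmetric regularity*, governs the extension of polynomials to the bidual [2]. The skew half governs monotone operators. Bauschke and Borwein [4] proved that a continuous linear monotone operator $T$ is of type (D), or equivalently of type (NI), exactly when $T^*$ is monotone. They call $X$ a *conjugate monotone space* if this holds for every such $T$. This is the case exactly when every skew operator from $X$ into $X^*$ is weakly compact.

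The first problem is whether every conjugate monotone space has property (w). This is true for Banach lattices (see [3]) and, by an easy argument, for spaces isomorphic to their squares. As far as we know, the general case has remained open. The corresponding question for the other half was answered by Leung [11], who found symmetrically regular spaces without property (w). He also showed that the James type spaces built on bases of reflexive spaces, and their duals, are all symmetrically regular, so they cannot settle our problem. The skew half is considered in [14] as *antisymmetric Arens regularity*, with an example in the same direction as Leung's. (The abstract of [14] also asserts that nonreflexive spaces fail that property. This cannot apply to the property studied here, which $c_0$ has.)

The second problem is whether the two halves of property (w) depend only on $X^*$. Property (w) itself does, by results of Cabello Sánchez, Castillo and García [5] and of Lassalle and Zalduendo [9]. We know of no earlier answer for either half. We show that both problems have negative solutions.

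In Definition 1.1, we introduce the *defect* of a bilinear form, which is the difference of its two Arens extensions. Lemma 1.3 shows how to detect the defect inside the original space.

Section 2 contains the construction on which the rest of the paper depends. Starting from a countable family of subspaces of a vector space, we define a Banach space. Theorem 2.3 says that suitable forms vanishing on these subspaces are bounded, while forms that are too large on them are not. The definition combines real interpolation, used by Pisier and Xu [13] for spaces of James type, with the coding method of Maurey and Rosenthal [12].

In Theorem 3.1, we use this construction to prescribe all the defects of a space. Corollary 3.2 then gives a complete classification in the quasi-reflexive case. For operators on $X$, in place of forms, examples with a prescribed action on $X^{**}/X$ can be found in [7].

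In Theorem 4.3, we apply the construction to an exterior algebra. Its odd and even parts give two spaces with almost isometric duals. Each has one half of property (w) and fails the other, and the halves are opposite.

The consequences for monotone operators are in Section 5. In particular, Theorem 5.2 gives a conjugate monotone space of codimension two in its bidual that fails property (w), and shows that two is the least possible codimension.

## 1 The defect of a bilinear form

All spaces are real, and we regard $X$ as a subspace of $X^{**}$.

**Definition 1.1.** We write $\mathcal B(X)$ for the space of bounded bilinear forms on a Banach space $X$, and put $B^t(x,y):=B(y,x)$. We identify an operator $T\colon X\to X^*$ with the form $B(x,y):=\langle y,Tx\rangle$, and apply the words *symmetric*, *skew* and *weakly compact* to both.

Let $u,v\in X^{**}$, and let $x_\alpha\to u$ and $y_\gamma\to v$ be weak\* convergent nets in $X$. The Arens extensions [1] of $B$ are
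$$B^{\to}(u,v):=\lim_\alpha\lim_\gamma B(x_\alpha,y_\gamma)=\langle T^*v,u\rangle,\qquad B^{\leftarrow}(u,v):=\lim_\gamma\lim_\alpha B(x_\alpha,y_\gamma).$$
The *defect* of $B$ is the bounded bilinear form $\delta B:=B^\to-B^\leftarrow$ on $X^{**}$.

The following facts are standard.

**Lemma 1.2.** *Let $B\in\mathcal B(X)$.*

(a) *$\delta B(u,v)=0$ if $u\in X$ or $v\in X$. Thus $\delta B$ induces a form on $X^{**}/X$.*

(b) *$\delta(B^t)=-(\delta B)^t$. Thus symmetric forms have skew defects, and skew forms have symmetric defects.*

(c) *$B$ is weakly compact if, and only if, $\delta B=0$.*

**Proof.** For (a), use a constant net. For (b), note that $B^\leftarrow(u,v)=(B^t)^\to(v,u)$. For (c), the functional $B^\to(u,\cdot)$ is $T^{**}u\in X^{***}$, and $B^\leftarrow(u,\cdot)$ is the element of $X^*$ that agrees with $T^{**}u$ on $X$. So $\delta B=0$ exactly when $T^{**}(X^{**})\subset X^*$, which is Gantmacher's criterion. ∎

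**Lemma 1.3.** *Let $B\in\mathcal B(X)$, $\varepsilon>0$ and $n_0,N\ge1$. For $1\le j\le N$, let $(x_{j,n})_n$ and $(y_{j,n})_n$ be sequences in $X$ with weak\* limits $u_j,v_j\in X^{**}$. Then there exist $n_0<n_1<\dots<n_{4N}$ such that*
$$a:=\sum_{j=1}^N(x_{j,n_{4j-3}}-x_{j,n_{4j-1}})\quad\text{and}\quad b:=\sum_{j=1}^N(y_{j,n_{4j-2}}-y_{j,n_{4j}})$$
*satisfy $\big|B(a,b)-\sum_j\delta B(u_j,v_j)\big|<\varepsilon$.*

**Proof.** Expand $B(a,b)$ and apply $\lim_{n_1}\cdots\lim_{n_{4N}}$. In a term $B(x_{i,n_p},y_{j,n_q})$, the index $p$ is odd and $q$ is even. Its iterated limit is $B^\to(u_i,v_j)$ if $p<q$, and $B^\leftarrow(u_i,v_j)$ if $p>q$.

If $i\ne j$, the four limits belonging to $(i,j)$ cancel. If $i=j$, they add up to $B^\to-B^\to-B^\leftarrow+B^\to=\delta B$, evaluated at $(u_j,v_j)$. So the iterated limit of $B(a,b)$ is $\sum_j\delta B(u_j,v_j)$. It remains to choose $n_1,n_2,\dots$ successively and sufficiently large. ∎

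## 2 Banach spaces generated by a family of subspaces

**Definition 2.1.** Let $D$ be a vector space with seminorms $|\cdot|_0\le|\cdot|_1$, and let $\mathcal L$ be a nonempty countable family of linear subspaces of $D$. For integers $k\ge0$, let
$$A_k:=\{x\in D:\ |x|_1\le2^k,\ |x|_0\le2^{-k}\}.$$
Fix an injection $\rho$ from the set of finite sequences in $\mathcal L$, including the empty sequence, into $\{1,4,9,\dots\}$. For $m\ge1$, let $C_m$ be the set of all vectors
$$4^{-m}\sum_{i=1}^{32^m}w_i,\qquad\text{where } L_i\in\mathcal L,\quad k_i=\rho(L_1,\dots,L_{i-1}),\quad w_i\in L_i\cap A_{k_i}.\tag{2.1.1}$$
The numbers $k_i$ in (2.1.1) are distinct, and the sign of each $w_i$ can be changed freely.

Let $(K_\nu)$ be the family consisting of the sets $A_k$ and the convex hulls of the sets $C_m$. All of these are convex and symmetric, and $A_0$ is absorbing. So
$$\|x\|:=\inf\Big\{\Big(\sum_\nu\lambda_\nu^{4/3}\Big)^{3/4}:\ x=\sum_\nu\lambda_\nu x_\nu\text{ (a finite sum)},\ \lambda_\nu\ge0,\ x_\nu\in K_\nu\Big\}$$
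is a seminorm on $D$. The *space generated by $\mathcal L$* is the completion $E$ of $D/\{x:\|x\|=0\}$. We use the same symbol for an element of $D$ and its image in $E$.

Write $|f|_K:=\sup_K|f|$. By Hölder's inequality and its case of equality, $E^*$ is the space of linear functionals $f$ on $D$ for which
$$\|f\|^4=\sum_{k\ge0}|f|_{A_k}^4+\sum_{m\ge1}|f|_{C_m}^4<\infty.\tag{2.1.2}$$
Finally, put $|f|_\infty:=\sup\{|f(x)|:|x|_1\le1\}$ and
$$\mathcal N:=\{u\in E^{**}:\ \text{there exists } c \text{ such that } |u(f)|\le c|f|_\infty\text{ for all }f\in E^*\}.$$

**Lemma 2.2.** *Let $E$ be the space generated by $\mathcal L$.*

(a) *For all $x\in D$, $\frac13|x|_0\le\|x\|\le|x|_1$.*

(b) *Let $x_n\in D$ and $M>0$. Suppose that $|x_n|_1\le M$ for all $n$, and $|\sum_{n\in F}x_n|_0\le M$ for all finite sets $F$. Then $x_n\to0$ weakly in $E$.*

(c) *$\mathcal N$ is norm dense in $E^{**}$.*

**Proof.** (a) The set $A_0$ is the unit ball of $|\cdot|_1$, which gives the second inequality. The first holds because $|\cdot|_0\le2^{-k}$ on $A_k$, $|\cdot|_0\le4^{-m}$ on $C_m$, and the sum of all these bounds is less than $3$.

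(b) Otherwise, there exist $f\in E^*$ and $\varepsilon>0$ such that $f(x_n)\ge\varepsilon$ for infinitely many $n$. If $F$ consists of $4^k$ such indices then $2^{-k}M^{-1}\sum_{n\in F}x_n\in A_k$. Thus $\|f\|\ge2^k\varepsilon/M$ for all $k$, which is impossible.

(c) By (2.1.2), $E^*$ embeds isometrically in the $\ell_4$-sum of the normed spaces defined by the seminorms $|\cdot|_{K_\nu}$. The Hahn–Banach theorem therefore represents each $u\in E^{**}$ as a norm convergent sum $\sum_\nu u_\nu$, where $u_\nu$ is dominated by a multiple of $|\cdot|_{K_\nu}$.

If $K_\nu=A_k$ then $u_\nu\in\mathcal N$, since $|f|_{A_k}\le2^k|f|_\infty$. For the remaining indices, Hölder's inequality and the distinctness of the $k_i$ give
$$|f|_{C_m}\le4^{-m}32^{3m/4}\Big(\sum_k|f|_{A_k}^4\Big)^{1/4}.$$
The same Hahn–Banach argument, using only the sets $A_k$, now represents $u_\nu$ as a norm convergent sum of elements of $\mathcal N$. ∎

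The next result is our main tool.

**Theorem 2.3.** *Let $E$ be the space generated by $\mathcal L$.*

(a) *Let $\beta$ be a bilinear form on $D$ that vanishes on $L\times L$ for every $L\in\mathcal L$, and suppose that*
$$|\beta(x,y)|\le\min\{|x|_1|y|_0,\ |x|_0|y|_1\}\qquad(x,y\in D).\tag{2.3.1}$$
*Then $\beta$ induces a bounded form on $E$.*

(b) *Let $B\in\mathcal B(E)$ and $\varepsilon>0$. Then there are infinitely many $k$ such that $|B(a,b)|<\varepsilon$ whenever $L\in\mathcal L$ and $a,b\in L\cap A_k$.*

**Proof.** (a) From (2.3.1),
$$|\beta|\le2^{-|k-l|}\quad\text{on }A_k\times A_l.\tag{2.3.2}$$
Let $\|x\|,\|y\|<1$. Choose representations of $x$ and $y$ whose coefficients lie in the unit ball of $\ell_{4/3}$. Write $x=x^A+x^C$ and $y=y^A+y^C$, separating the terms from the sets $A_k$ from the others.

Let $(\mu_l)$ be the coefficients of $y^A$, and put $h(k):=\sum_l2^{-|k-l|}\mu_l$. Young's inequality gives $\|h\|_{4/3}\le3$, and (2.3.2) gives $|\beta(w,y^A)|\le h(k)$ for $w\in A_k$. Hence $|\beta(x^A,y^A)|\le3$.

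If $z\in C_m$ is as in (2.1.1) then, since the $k_i$ are distinct,
$$|\beta(z,y^A)|\le4^{-m}\sum_ih(k_i)\le3\cdot4^{-m}32^{m/4}=3\cdot2^{-3m/4}.$$
Thus $|\beta(x^C,y^A)|\le3\sum_m2^{-3m/4}$. The same bound holds for $|\beta(x^A,y^C)|$.

Now let $z\in C_m$ and $z'\in C_{m'}$ have data $L_i,k_i,w_i$ and $L'_j,k'_j,w'_j$. By (2.3.2), the pairs $(i,j)$ with $k_i\ne k'_j$ contribute at most
$$\sum_{p,q\ge1,\ p\ne q}2^{-|p^2-q^2|}\le2\sum_{p\ge1}2^{-2p}<1$$
to $\sum_{i,j}|\beta(w_i,w'_j)|$.

If $k_i=k'_j$ then the injectivity of $\rho$ implies that $i=j$ and $L_p=L'_p$ for all $p<i$. If also $L_i=L'_i$ then $\beta(w_i,w'_i)=0$. Otherwise, $i$ is the first index at which the two sequences differ. There is at most one such index, and it contributes at most $1$.

Consequently, $|\beta(z,z')|\le2\cdot4^{-m-m'}$, and so $|\beta(x^C,y^C)|\le1$. We have bounded $|\beta(x,y)|$ by an absolute constant, which proves (a).

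(b) If not, there exists $k_0$ such that, for each $k\ge k_0$, we can find $L\in\mathcal L$ and $a,b\in L\cap A_k$ with $B(a,b)\ge\varepsilon$.

We choose $L_i,a_i,b_i$ recursively. Let $k_i:=\rho(L_1,\dots,L_{i-1})$. If $k_i\ge k_0$, choose $L_i$ and $a_i,b_i\in L_i\cap A_{k_i}$ with $B(a_i,b_i)\ge\varepsilon$. If $k_i<k_0$, choose $L_i$ arbitrarily and let $a_i=b_i=0$. The second case occurs at most $k_0$ times.

For every choice of signs $\theta_i$, the vectors $4^{-m}\sum_{i\le32^m}\theta_ia_i$ and $4^{-m}\sum_{i\le32^m}\theta_ib_i$ lie in $C_m$, and so have norm at most $1$. Evaluating $B$ at this pair and averaging over the signs, we obtain
$$\|B\|\ge16^{-m}\sum_{i\le32^m}B(a_i,b_i)\ge16^{-m}(32^m-k_0)\varepsilon.$$
Letting $m\to\infty$ gives a contradiction. ∎

## 3 Applications of Section 2 to prescribed defects

The sign kernel in the following proof is the one that Gossez used on $\ell_1$ in [8].

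**Theorem 3.1.** *Let $V$ be a nonzero separable reflexive Banach space. Let $\mathcal S$ be a linear subspace of $\mathcal B(V)$ that is invariant under transposition and closed in the topology of pointwise convergence. Then there exist a separable Banach space $E$ and an isomorphic embedding $v\mapsto\widehat v$ of $V$ into $E^{**}$ such that:*

(a) *$E^{**}=E\oplus\widehat V$.*

(b) *The forms $(v,w)\mapsto\delta B(\widehat v,\widehat w)$, for $B\in\mathcal B(E)$, are exactly the elements of $\mathcal S$.*

**Proof.** Let $D$ be the space of finitely supported sequences $x=(x_n)$ in $V$. Write $ve_n$ for the sequence with $v$ in place $n$ and zeros elsewhere. Put
$$|x|_1:=\sum_n\|x_n\|,\qquad|x|_0:=\sup\Big\{\Big\|\sum_{n\in J}x_n\Big\|:\ J\text{ is an interval}\Big\}.$$
For $\sigma\in\mathcal B(V)$, let
$$\beta_\sigma(x,y):=\tfrac12\sum_{m,n}\operatorname{sgn}(n-m)\,\sigma(x_m,y_n).$$
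Then $\beta_\sigma(y,x)=-\beta_{\sigma^t}(x,y)$. Summing first in one index and then in the other shows that $\beta_\sigma$ satisfies (2.3.1) if $\|\sigma\|\le1$.

For a finite list $\tau=((v_1,w_1),\dots,(v_r,w_r))$ in $V\times V$, write $\sigma(\tau):=\sum_j\sigma(v_j,w_j)$. Say that $\tau$ *annihilates* $\mathcal S$ if $\sigma(\tau)=0$ for all $\sigma\in\mathcal S$. By the separation theorem, each $\sigma\notin\mathcal S$ is nonzero at some list that annihilates $\mathcal S$.

For each $r$, choose a countable dense subset of the annihilating lists of length $r$, regarded as points of $V^{2r}$. Let $\Theta$ consist of all finite concatenations of the chosen lists. Then $\Theta$ is countable, its members annihilate $\mathcal S$, and each $\sigma\notin\mathcal S$ is nonzero at some member of $\Theta$.

For $\tau\in\Theta$ of length $r$, and $n_1<\dots<n_{4r}$, define
$$a:=\sum_{j=1}^rv_j(e_{n_{4j-3}}-e_{n_{4j-1}}),\qquad b:=\sum_{j=1}^rw_j(e_{n_{4j-2}}-e_{n_{4j}}).\tag{3.1.1}$$
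Let $\mathcal L$ be the countable family of all the resulting subspaces $\operatorname{span}\{a,b\}$, and let $E$ be the space generated by $\mathcal L$. It is separable by Lemma 2.2(a).

(a) For $f\in E^*$, define $f_n\in V^*$ by $f_n(v):=f(ve_n)$, so that $|f|_\infty=\sup_n\|f_n\|$. Suppose that $p_1<q_1<p_2<\cdots$ and $\|v_j\|\le1$. Lemma 2.2(b), with $M=2$, shows that $v_j(e_{p_j}-e_{q_j})\to0$ weakly. It follows that $(f_n)$ is norm Cauchy. In particular, $(ve_n)$ has a weak\* limit $\widehat v\in E^{**}$, and $\|\widehat v\|\le\|v\|$.

Let $u\in\mathcal N$. By the Hahn–Banach theorem, $u$ is induced by a functional on the space of norm convergent sequences in $V^*$. Since $V$ is reflexive, there exist $v,v_n\in V$ such that $\sum_n\|v_n\|<\infty$ and
$$u(f)=\sum_nf_n(v_n)+\lim_nf_n(v)\qquad(f\in E^*).$$
The series $\sum_nv_ne_n$ converges in $E$. Hence $\mathcal N\subset E+\widehat V$, and $E+\widehat V$ is dense in $E^{**}$ by Lemma 2.2(c).

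Next, let $v^*\in V^*$ have norm $1$, and put $g_n(x):=v^*(\sum_{j\ge n}x_j)$. Then $\|g_n\|\le3$ by Lemma 2.2(a), $g_n\to0$ pointwise on $E$, and $\widehat v(g_n)=v^*(v)$. Therefore $\operatorname{dist}(\widehat v,E)\ge\|v\|/3$. So $v\mapsto\widehat v$ is an embedding, and the sum $E+\widehat V$ is direct and closed. This proves (a).

(b) Let $a,b$ be as in (3.1.1). Summands with different values of $j$ have successive supports, and the entries of each summand add up to zero. Such pairs of summands contribute nothing to $\beta_\sigma$. Computing the remaining terms gives
$$\beta_\sigma(a,a)=\beta_\sigma(b,b)=0,\qquad\beta_\sigma(a,b)=\sigma(\tau),\qquad\beta_\sigma(b,a)=-\sigma^t(\tau).$$
If $\sigma\in\mathcal S$ then all four numbers vanish, and so $\beta_\sigma\in\mathcal B(E)$ by Theorem 2.3(a). Since $\beta_\sigma(ve_m,we_n)=\frac12\operatorname{sgn}(n-m)\sigma(v,w)$, we have $\delta\beta_\sigma(\widehat v,\widehat w)=\sigma(v,w)$. Thus every element of $\mathcal S$ occurs.

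Conversely, let $B\in\mathcal B(E)$ and $\sigma(v,w):=\delta B(\widehat v,\widehat w)$, and suppose that $\sigma\notin\mathcal S$. Choose $\tau\in\Theta$, of length $r$, with $\sigma(\tau)\ne0$. Let $M$ be the largest norm of a vector that occurs in $\tau$.

Let $4^k\ge r$ and $N:=\lfloor4^k/r\rfloor$, so that $N\ge4^k/(2r)$. Apply Lemma 1.3 to the list obtained by repeating $\tau$ a total of $N$ times. We obtain $a,b$ that span a member $L$ of $\mathcal L$ and satisfy
$$|B(a,b)|\ge\tfrac12N|\sigma(\tau)|,\qquad|a|_1,|b|_1\le2M4^k,\qquad|a|_0,|b|_0\le2M.$$
The vectors $a/(2^{k+1}M)$ and $b/(2^{k+1}M)$ lie in $L\cap A_k$, and $|B|$ is at least $|\sigma(\tau)|/(16rM^2)$ at this pair. This holds for all large $k$, contrary to Theorem 2.3(b). ∎

**Corollary 3.2.** *Let $n\ge1$, and let $\mathcal S$ be a set of bilinear forms on $\mathbb R^n$. The following conditions are equivalent:*

(i) *There exist a Banach space $E$ and an identification of $E^{**}/E$ with $\mathbb R^n$ under which $\{\delta B:B\in\mathcal B(E)\}=\mathcal S$.*

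(ii) *$\mathcal S$ is a linear space that is invariant under transposition.*

**Proof.** Lemma 1.2(b) and the linearity of $\delta$ show that (i) implies (ii). Theorem 3.1 gives the converse. ∎

## 4 Applications of Section 2 to an exterior algebra

**Definition 4.1.** Let $\Lambda$ be the exterior algebra on generators $e_1,e_2,\dots$, so that $e_me_n=-e_ne_m$. It has a basis consisting of the products $e_s:=e_{n_1}\cdots e_{n_d}$, where $s=\{n_1<\dots<n_d\}$ is a finite set and $e_\emptyset:=1$. Let $\Lambda_0$ and $\Lambda_1$ be the even and odd parts of $\Lambda$, and write $x=x^0+x^1$ for the corresponding decomposition.

Let $\varphi$ be the linear functional with $\varphi(e_s)=1$ for all $s$, and put
$$\beta(x,y):=\varphi(xy).$$
This form is symmetric on $\Lambda_0$ and skew on $\Lambda_1$. Fix $\kappa>1$. For $x=\sum_sx_se_s$, define
$$|x|_1:=\sum_s\kappa^{|s|}|x_s|,\qquad|x|_0:=\sup_t\kappa^{-|t|}\big(|\varphi(e_tx^0)|+|\varphi(e_tx^1)|\big).$$
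Then $|\cdot|_0\le|\cdot|_1$. Both $|\varphi(e_ty)|$ and $|\varphi(ye_t)|$ are at most $\kappa^{|t|}|y|_0$, and so $\beta$ satisfies (2.3.1).

Let $\mathcal L$ be the family of right ideals $z\Lambda$, where $z\in\Lambda_1$ has integer coefficients, and let $E$ be the space generated by $\mathcal L$. If $z\in\Lambda_1$ then $z^2=0$, and so $(zx)(zy)=z^2(x^0-x^1)y=0$. Hence $\beta\in\mathcal B(E)$ by Theorem 2.3(a).

The map $x\mapsto x^0-x^1$ preserves both seminorms and every member of $\mathcal L$, so it induces an isometry of $E$. Consequently $E=X\oplus Y$, with contractive projections, where $X$ is the closure of $\Lambda_1$ and $Y$ is the closure of $\Lambda_0$.

**Lemma 4.2.** *Let $c:=\sup_{d\ge0}2d\kappa^{-d}$.*

(a) *Let $s$ be a finite set, and let $J_1,\dots,J_N$ be disjoint intervals to the right of $s$. Let $r_j,r'_j\subset J_j$ be finite sets with $|r_j|\equiv|r'_j|\pmod2$. Then*
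$$\Big|\sum_je_s(e_{r_j}-e_{r'_j})\Big|_0\le c.$$

(b) *For $f\in E^*$ and $x\in\Lambda$, the limit $(Uf)(x):=\lim_nf(xe_n)$ exists. This defines an operator $U$ on $E^*$ such that $\|U\|\le\kappa$ and $U^2=I$.*

(c) *For $x\in\Lambda$, let $\widehat x$ be the weak\* limit of $(xe_n)$. Then $X+\{\widehat y:y\in\Lambda_0\}$ is norm dense in $X^{**}$, and $Y+\{\widehat x:x\in\Lambda_1\}$ is norm dense in $Y^{**}$.*

**Proof.** The number $\varphi(e_te_s)$ is $0$ if $t$ meets $s$. Otherwise, it is $(-1)^p$, where $p$ is the number of pairs $(i,j)\in t\times s$ with $i>j$. It follows that
$$\varphi(e_te_se_r)=\varphi(e_te_s)\,\varphi(e_te_r)\quad\text{whenever }r\text{ lies to the right of }s.\tag{4.2.1}$$

(a) If $t$ does not meet $J_j$ then the parity condition gives $\varphi(e_te_{r_j})=\varphi(e_te_{r'_j})$. At most $|t|$ of the intervals meet $t$. By (4.2.1),
$$\sum_j\big|\varphi\big(e_te_s(e_{r_j}-e_{r'_j})\big)\big|\le2|t|.$$
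Since each vector $e_s(e_{r_j}-e_{r'_j})$ is either even or odd, (a) follows.

(b) Fix $f\in E^*$, $s$ and $d$. We claim that
$$f(e_se_r)-f(e_se_{r'})\to0\quad\text{as }\min(r\cup r')\to\infty,\tag{4.2.2}$$
subject to $|r|,|r'|\le d$ and $|r|\equiv|r'|\pmod2$. Indeed, if this failed, we could choose a sequence of pairs $(r_j,r'_j)$ on which the differences stay away from zero, lying in disjoint intervals to the right of $s$. This would contradict (a) and Lemma 2.2(b).

Taking $r=\{m\}$ and $r'=\{n\}$ in (4.2.2) shows that $(Uf)(x)$ exists. Taking $r=\{m,n\}$ and $r'=\emptyset$ shows that
$$\lim_m\lim_nf(xe_me_n)=f(x).\tag{4.2.3}$$

If $n$ exceeds all the indices that occur in $x$ then $|xe_n|_1=\kappa|x|_1$ and, by (4.2.1), $|xe_n|_0\le|x|_0$. So if $x\in A_k$ then $\kappa^{-1}xe_n\in A_k$ for all large $n$. The members of $\mathcal L$ are right ideals, so the same statement holds for $C_m$. Now (2.1.2) gives $\|Uf\|\le\kappa\|f\|$, and (4.2.3) says that $U^2=I$.

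(c) Let $G:=\{g\in E^*:Ug=g\}$. For $d\ge0$, let $\mathcal T_d:=\{s:|s|\le d\}$. This is a countable compact subset of $\{0,1\}^{\mathbb N}$.

We first show that, if $g\in G$, the function $s\mapsto g(e_s)$ is continuous on $\mathcal T_d$. A sequence converging to $s$ eventually has the form $s\cup r_n$, with $\min r_n\to\infty$ and with the convention $\min\emptyset=\infty$. Along the terms with $|r_n|$ even, (4.2.2) gives $g(e_se_{r_n})\to g(e_s)$. Along those with $|r_n|$ odd, it gives $g(e_se_{r_n})\to(Ug)(e_s)=g(e_s)$. This proves the continuity.

If $|s_1|<|s_2|<\cdots$ then the vectors $\kappa^{-|s_j|}e_{s_j}$ have $|\cdot|_1$-norm $1$ and summable $|\cdot|_0$-seminorms. By Lemma 2.2(b), they are weakly null. Thus $\kappa^{-|s|}g(e_s)\to0$ as $|s|\to\infty$.

Since $|g|_\infty=\sup_s\kappa^{-|s|}|g(e_s)|$, the map
$$g\mapsto\big((\kappa^{-d}g(e_s))_{s\in\mathcal T_d}\big)_{d\ge0}$$
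is an isometry from $(G,|\cdot|_\infty)$ into the $c_0$-sum of the spaces $C(\mathcal T_d)$. All measures on $\mathcal T_d$ are atomic. So, by the Hahn–Banach theorem, the restriction to $G$ of any $u\in\mathcal N$ has the form
$$u(g)=\sum_sc_sg(e_s),\qquad\sum_s\kappa^{|s|}|c_s|<\infty.$$
This restriction is a norm limit of evaluations at elements of $\Lambda$. By Lemma 2.2(c), the evaluations at elements of $\Lambda$ are therefore dense in $G^*$.

Finally, identify $X^*$ with the functionals in $E^*$ that vanish on $Y$, and $Y^*$ with those that vanish on $X$. The operator $U$ interchanges these two subspaces. Hence $g\mapsto g|_X$ is an isomorphism from $G$ onto $X^*$, with inverse $f\mapsto f+Uf$.

Under this isomorphism, evaluation at $x\in\Lambda_1$ corresponds to $x\in X$. Evaluation at $y\in\Lambda_0$ corresponds to $\widehat y\in X^{**}$, because $g(y)=\lim_ng(ye_n)$. This proves the assertion for $X$. The proof for $Y$ is the same, with the parities exchanged. ∎

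**Theorem 4.3.** *Let $\kappa>1$, and let $X$ and $Y$ be as in Definition 4.1.*

(a) *$X^{**}$ and $Y^{**}$ are separable, and the Banach–Mazur distance between $X^*$ and $Y^*$ is at most $\kappa^2$.*

(b) *Every symmetric operator from $X$ into $X^*$ is weakly compact, but some skew operator is not.*

(c) *Every skew operator from $Y$ into $Y^*$ is weakly compact, but some symmetric operator is not.*

**Proof.** (a) Separability follows from Lemma 4.2(c). The distance estimate follows from Lemma 4.2(b), since $U$ interchanges $X^*$ and $Y^*$.

For (b) and (c), we extend forms on $X$ or $Y$ to $E$ by means of the projections. Given finite sets $s,s'$, we write
$$M:=2\kappa(\kappa^{|s|}+\kappa^{|s'|})+2c.$$
Given $k\ge0$ and $n_1<\dots<n_{4N}$, where $N:=4^k$, we write
$$\xi:=\sum_{j=1}^N(e_{n_{4j-3}}-e_{n_{4j-1}}),\qquad\eta:=\sum_{j=1}^N(e_{n_{4j-2}}-e_{n_{4j}}).$$
The indices $n_j$ will always be chosen to the right of $s$ and $s'$.

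(b) The form $\beta$ is skew on $X$, and $\beta(e_m,e_n)=\operatorname{sgn}(n-m)$. So its defect is nonzero, and it is not weakly compact.

Let $Q\in\mathcal B(X)$ be symmetric, and suppose that $\delta Q\ne0$. By Lemmas 1.2(a) and 4.2(c), there exist sets $s,s'$ of even cardinality such that $\gamma:=\delta Q(\widehat{e_s},\widehat{e_{s'}})\ne0$. For any $k$, Lemma 1.3 gives indices for which $a:=e_s\xi$ and $b:=e_{s'}\eta$ satisfy $|Q(a,b)|\ge N|\gamma|/2$. Since
$$Q(a+b,a+b)-Q(a-b,a-b)=4Q(a,b),$$
one of the two vectors $z=a\pm b$ satisfies $|Q(z,z)|\ge N|\gamma|$.

This vector is odd and has integer coefficients, so $z\Lambda\in\mathcal L$. Moreover, $|z|_1\le NM$, and $|z|_0\le M$ by Lemma 4.2(a). Thus $w:=z/(2^kM)$ lies in $z\Lambda\cap A_k$, and $|Q(w,w)|\ge|\gamma|/M^2$. Since $k$ was arbitrary, this contradicts Theorem 2.3(b). Hence $Q$ is weakly compact.

(c) The form $\beta$ is symmetric on $Y$, and $\beta(e_1e_m,e_2e_n)=-\operatorname{sgn}(n-m)$ for $m,n>2$. So it is not weakly compact.

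Let $S\in\mathcal B(Y)$ be skew, and suppose that $\delta S\ne0$. The form $\delta S$ is symmetric. By Lemmas 1.2(a) and 4.2(c) and polarization, there exist sets $s,s'$ of odd cardinality, possibly equal, such that $x:=e_s+e_{s'}$ satisfies $\gamma:=\delta S(\widehat x,\widehat x)\ne0$.

For any $k$, Lemma 1.3 gives indices for which $a:=x\xi$ and $b:=x\eta$ satisfy $|S(a,b)|\ge N|\gamma|/2$. As before, $|a|_1,|b|_1\le NM$ and $|a|_0,|b|_0\le M$. The vectors $a/(2^kM)$ and $b/(2^kM)$ lie in $x\Lambda\cap A_k$, where $x\Lambda\in\mathcal L$, and $|S|$ is at least $|\gamma|/(2M^2)$ at this pair. This again contradicts Theorem 2.3(b). ∎

**Remark 4.4.** Symmetric regularity is usually studied over the complex field. A complex bilinear form on the complexification of a real space is determined by two real forms with the same symmetry, and it is weakly compact exactly when both of them are. So the complexifications of $X$ and $Y$ have isomorphic duals, and only the first is symmetrically regular.

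## 5 Applications to monotone operators

A bounded linear operator $T\colon X\to X^*$ is *monotone* if $\langle x,Tx\rangle\ge0$ for all $x\in X$. Such an operator is maximally monotone. We say that $T^*$ is *monotone* if $\langle T^*u,u\rangle\ge0$ for all $u\in X^{**}$.

We use the main theorem of [4]: *for a bounded linear monotone operator $T$, the monotonicity of $T^*$ is equivalent to $T$ being of type (D), to $T$ being of type (NI), and to $T$ being locally maximally monotone.* The last of these classes is that of Fitzpatrick and Phelps [6].

The next lemma restates results of [4] in terms of defects. We include its short proof.

**Lemma 5.1.** *Let $X$ be a Banach space.*

(a) *Let $T\colon X\to X^*$ be bounded, linear and monotone, with associated form $B$. Then $T^*$ is monotone if, and only if, $\delta B(u,u)\ge0$ for all $u\in X^{**}$.*

(b) *$X$ is a conjugate monotone space if, and only if, every skew operator from $X$ into $X^*$ is weakly compact.*

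**Proof.** Write $B=P+S$, with $P$ symmetric and $S$ skew. Since $P$ is positive semidefinite, there is a bounded operator $R$ from $X$ onto a dense subspace of a Hilbert space such that $P(x,y)=(Rx\,|\,Ry)$. Both Arens extensions of $P$ equal $(R^{**}u\,|\,R^{**}v)$, and so $\delta B=\delta S$. Also, $S^\leftarrow(u,u)=-S^\to(u,u)$. Hence
$$\langle T^*u,u\rangle=\|R^{**}u\|^2+\tfrac12\delta B(u,u).$$
Replacing $u$ by $u-x$, with $x\in X$, leaves the last term unchanged and can make the first term on the right arbitrarily small. This proves (a).

If all skew operators are weakly compact then $\delta B=\delta S=0$, and so $T^*$ is monotone. Conversely, let $X$ be a conjugate monotone space and $S$ be skew. Applying (a) to $S$ and $-S$ gives $\delta S(u,u)=0$ for all $u$. Since $\delta S$ is symmetric, $\delta S=0$. This proves (b). ∎

**Theorem 5.2.** (a) *There is a separable Banach space $E$, with $\dim E^{**}/E=2$, that is a conjugate monotone space and fails property (w). Every continuous linear monotone operator on $E$ is of type (D), but this is false on $E\times E$.*

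(b) *A conjugate monotone space of codimension at most one in its bidual has property (w).*

(c) *For every $\varepsilon>0$, there exist separable Banach spaces $X$ and $Y$ whose duals are at Banach–Mazur distance at most $1+\varepsilon$, such that every continuous linear monotone operator on $Y$ is of type (D), and some continuous linear monotone operator on $X$ is not.*

**Proof.** (a) Apply Corollary 3.2 with $n=2$ and with $\mathcal S$ the span of the determinant. Then every defect on $E$ is skew. The defect of a skew operator is also symmetric, by Lemma 1.2(b), and so it vanishes. Thus $E$ is a conjugate monotone space by Lemmas 1.2(c) and 5.1(b).

Since $\mathcal S\ne\{0\}$, some $B\in\mathcal B(E)$ is not weakly compact. The form
$$\big((x,y),(x',y')\big)\mapsto B(x,y')-B(x',y)$$
on $E\times E$ is skew. It is not weakly compact, because its restriction to $(E\times\{0\})\times(\{0\}\times E)$ is $B$. The assertions about type (D) now follow from Lemma 5.1(b) and [4].

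(b) There is no nonzero skew form on a space of dimension at most one. By Lemma 1.2, every symmetric operator is therefore weakly compact. By Lemma 5.1(b), so is every skew operator.

(c) Use Theorem 4.3 with $\kappa^2=1+\varepsilon$, Lemma 5.1(b) and [4]. ∎

**Remark 5.3.** Theorem 5.2 concerns continuous linear operators, and makes no assertion about other maximally monotone operators on these spaces. The proof of Theorem 4.3 needs $\kappa>1$, and we do not know whether the two duals can be made isometric.
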